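\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CF}{\mathcal{F}}
\newcommand*{\CH}{\mathcal{H}}
\newcommand*{\CS}{\mathcal{S}}
\newcommand*{\scal}[1]{\left\langle #1 \right\rangle}
\newtheorem{assmptn}{Assumption}
\renewcommand{\theassmptn}{\Alph{assmptn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A Short Proof of the Parametric Rate for the Recursive Estimator of the Median Covariation Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The median covariation matrix of a Hilbert space valued variable can be estimated online by two coupled averaged stochastic gradient algorithms, one for the center and one for the dispersion. Cardot and Godichon-Baggioni proved that the mean squared error of this estimator is $O(1/n)$. We give a short, self-contained proof. A single scalar inequality, used twice, shows that an averaged algorithm whose bias is $O(n^{-1/2})$ in every $L^p$ has an error which is again $O(n^{-1/2})$ in every $L^p$. Applied first to the median and then to the median covariation matrix, this statement gives the theorem. The argument needs only one of the original distributional assumptions, controls all moments, and covers the non negative variant of the algorithm.
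\end{abstract}

\section{Introduction}

The median covariation matrix (MCM) of a random variable $X$ is the geometric median of $(X-m)(X-m)^T$, where $m$ is the geometric median of $X$ (see \cite{Kem87} and \cite{KP12}). It serves as a robust substitute for the covariance in principal components analysis. \cite{CG17} proposed to estimate $m$ and the MCM in one pass over the data, by running two copies of the averaged algorithm of \cite{CCZ13} and feeding the output of the first into the second. This recursion is also the basis of the recent outlier detection method of \cite{GGRS26}. The main theorem of \cite{CG17} states that its mean squared error is $O(1/n)$.

There are two difficulties. The objective function grows only linearly, so its curvature vanishes at infinity, and the second algorithm uses biased gradients, because its center is estimated. The original proof, which is the only one we know, first bounds all the moments of the iterates by induction on their order. It then obtains an inequality for the second moment from products of linearized operators, and one for the fourth moment from a localization argument, and solves the two by a joint induction. It also imports the $L^p$ rates of the averaged median from \cite{God16}, which rest on another induction on both the order and the time. For unbiased gradients, the lack of strong convexity has since been treated in general settings by \cite{God19} and, with an exponential Lyapunov function, by \cite{GP17}. These results do not apply as they stand to the coupled recursion.

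The proof given here has two ideas. The first is that the gradient of the MCM objective is Lipschitz in the center, \emph{uniformly} in the matrix argument. The coupling is then only an additive bias, and the same proposition handles both algorithms. The second is that the iterates cannot travel far in $n$ steps, so that each step contracts by at least a constant times $1/n$. This yields a slow polynomial rate, but with the same exponent in every $L^p$. The iterates therefore stay in the unit ball except with a probability smaller than any power of $n$, and the same inequality, used a second time, gives the sharp rate. There is no induction on the order of the moments and no product of operators, and no convergence result is imported.

Several ingredients are borrowed. A contraction of order $1/n$, and the use of high moments to discard large excursions, already appear inside the inductions of \cite{CCG17} and \cite{God16}, the works closest to ours besides \cite{CG17}. The geometric estimates of Lemma~\ref{lem:median} are essentially those of \cite{CCZ13} and \cite{CCG17}, for which we give direct proofs. The summation by parts in the averaging step is the usual one (see \cite{PJ92} and \cite{Pel00}). Finally, we use the smoothness inequality for $L^p$ norms (see \cite{Pin94} and \cite{Rio09}), which is a known way of obtaining one-step recursions for all moments (see for instance \cite{HNTW22}).

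Section~2 defines the estimators and Section~3 states the result. The proof is in Section~4 and a few comments follow in Section~5. The four elementary lemmas that it uses are proved in the Appendix.

\section{Population quantities and recursive estimators}

We write $|\cdot|$ for the norm of a separable Hilbert space, and set $u(a)=a/|a|$ for $a\neq0$ and $u(0)=0$. For a random variable $S$ with values in such a space, $\|S\|_p=(\E|S|^p)^{1/p}$.

\subsection{The median covariation matrix}

A geometric median of a Hilbert space valued variable $Z$ is a minimizer of $z\mapsto\E[|Z-z|-|Z|]$. One always exists, since this function is convex, continuous, and bounded below by $|z|-2\E\min(|Z|,|z|)$, which tends to infinity with $|z|$.

Let $X$ take its values in a separable Hilbert space $H$. Let $\CS(H)$ be the space of Hilbert--Schmidt operators on $H$, with norm $|\cdot|_F$. For $y,z\in H$, the operator $yz^T$ maps $h$ to $\scal{z,h}y$, and $|yz^T|_F=|y||z|$. Put $Y(h)=(X-h)(X-h)^T$. We denote by $m$ the geometric median of $X$, and by $\Gamma_m$ the geometric median of $Y(m)$ in $\CS(H)$, which is the MCM. Our only hypothesis on the law of $X$ is Assumption 3(b) of \cite{CG17}.

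\begin{assmptn}\label{ass}
For some finite $C$, we have $\E\big[|Y(h)-V|_F^{-2}\big]\leq C$ whenever $h\in H$ and $V\in\CS(H)$.
\end{assmptn}

Taking $V=0$ gives $\E|X-h|^{-4}\leq C$. Hence, for all $h\in H$,
\begin{equation}\label{eq:inv}
\E|X-h|^{-2}\leq C^{1/2},\qquad \E|X-h|^{-1}\leq C^{1/4}.
\end{equation}
The uniqueness of $m$ and $\Gamma_m$ will follow from Lemma~\ref{lem:median}.

\subsection{The recursive algorithms}

Let $X_1,X_2,\ldots$ be independent copies of $X$, let $\CF_n=\sigma(X_1,\ldots,X_n)$, and let $Y_n(h)=(X_n-h)(X_n-h)^T$. The steps are $\gamma_n^{(m)}=c_mn^{-\alpha}$ and $\gamma_n=c_\gamma n^{-\alpha}$, with $c_m,c_\gamma>0$ and $1/2<\alpha<1$. The estimators are
\begin{align}
m_{n+1}&=m_n-\gamma_n^{(m)}\,u(m_n-X_{n+1}), & \overline m_n&=\frac1n\sum_{k=1}^n m_k,\label{eq:m}\\
V_{n+1}&=V_n-\gamma_n\,u\big(V_n-Y_{n+1}(\overline m_n)\big), & \overline V_n&=\frac1n\sum_{k=1}^n V_k.\label{eq:V}
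\end{align}
The starting points $m_1$ and $V_1$ are bounded and $\CF_1$-measurable, for instance deterministic. This is also the convention of the original proof (see the proof of Lemma~5.4 in \cite{CG17}, and Section~3 of \cite{God16}).

To keep $V_n$ non negative, \cite{CG17} also consider the variant of \eqref{eq:V} in which $\gamma_n$ is replaced by
\begin{equation}\label{eq:pos}
\min\big(\gamma_n,\ |V_n-Y_{n+1}(\overline m_n)|_F\big).
\end{equation}

\section{Asymptotic properties}

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. For every $p\geq1$ there is a constant $K_p$ such that, for all $n\geq1$,
\[
\E\,|V_n-\Gamma_m|_F^p\leq\frac{K_p}{n^{p\alpha/2}}
\qquad\text{and}\qquad
\E\,|\overline V_n-\Gamma_m|_F^p\leq\frac{K_p}{n^{p/2}}.
\]
The same bounds hold with the steps \eqref{eq:pos}.
\end{thm}

The second bound with $p=2$ is the main theorem of \cite{CG17} (Theorem~3.5 in the arXiv version, whose numbering we follow). The first bound with $p=2$ and $p=4$ contains their Theorem~3.3, and reaches the exponent $2\alpha$ for the fourth moment, which is excluded there. For $p=4$ both bounds are summable in $n$, so $V_n$ and $\overline V_n$ converge almost surely to $\Gamma_m$, which is their Theorem~3.2.

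\section{Proofs}

Constants, including those implicit in $O(\cdot)$, are deterministic and do not depend on $n$. Unless stated otherwise they may depend on $p$.

\subsection{Four lemmas}

The first lemma describes the mean field of a median algorithm.

\begin{lem}\label{lem:median}
Let $Z$ take its values in a separable Hilbert space $\CH$, with $\sup_{z\in\CH}\E|Z-z|^{-2}<\infty$. Let $z^*$ be a geometric median of $Z$ and let $g(x)=\E[u(z^*+x-Z)]$. There are constants $c,L>0$ and a bounded linear operator $A$ such that, for all $x\in\CH$,
\begin{equation}\label{eq:g}
\scal{g(x),x}\geq\frac{c\,|x|^2}{1+|x|}
\qquad\text{and}\qquad
|g(x)-Ax|\leq L|x|^2.
\end{equation}
Moreover, the geometric median is unique.
\end{lem}

The second lemma controls the coupling. Let $\Phi(h,V)=\E[u(V-Y(h))]$.

\begin{lem}\label{lem:center}
Under Assumption~\ref{ass}, for all $h,h'\in H$ and all $V\in\CS(H)$,
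\[
|\Phi(h,V)-\Phi(h',V)|_F\leq 12\,C^{1/4}\,|h-h'|.
\]
\end{lem}

The last two are classical: the smoothness inequality of \cite{Pin94} and \cite{Rio09}, and a form of the lemma of \cite{Chu54}.

\begin{lem}\label{lem:smooth}
Let $p\geq2$ be an even integer, and let $S,\xi$ be bounded random variables in a separable Hilbert space with $\E[\xi\mid S]=0$. Then $\|S+\xi\|_p^2\leq\|S\|_p^2+(p-1)\|\xi\|_p^2$.
\end{lem}

\begin{lem}\label{lem:rec}
Let $s,K>0$ and let $(v_n)$ be non negative real numbers. If, for all large $n$,
\[
v_{n+1}\leq(1-a_n)v_n+Ka_nn^{-s}\qquad\text{with}\qquad 2s/n\leq a_n\leq1,
\]
then $v_n=O(n^{-s})$.
\end{lem}

\subsection{Averaged algorithms with a small bias}

\begin{prop}\label{prop:sa}
Let $\CH$ be a separable Hilbert space and let $g:\CH\to\CH$ be a measurable map satisfying \eqref{eq:g}. Let $\gamma_n=c_\gamma n^{-\alpha}$ with $c_\gamma>0$ and $1/2<\alpha<1$. Let $(x_n)$ be adapted to $(\CF_n)$, with $x_1$ bounded and
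\[
x_{n+1}=x_n-\gamma_nU_{n+1},\qquad |U_{n+1}|\leq1,\qquad \E[U_{n+1}\mid\CF_n]=g(x_n)+r_n.
\]
If $\|r_n\|_p=O(n^{-1/2})$ for every $p\geq1$, then for every $p\geq1$,
\[
\|x_n\|_p=O(n^{-\alpha/2})
\qquad\text{and}\qquad
\Big\|\frac1n\sum_{k=1}^nx_k\Big\|_p=O(n^{-1/2}).
\]
\end{prop}

\begin{proof}
It is enough to consider even integers $p$. Each $x_n$ is bounded, so in Steps 1--3 we may assume that $n$ is large enough for $c\gamma_n\leq1$ to hold. Put $D_n=\E[U_{n+1}\mid\CF_n]$ and $\xi_{n+1}=U_{n+1}-D_n$, so that $|D_n|\leq1$ and $|\xi_{n+1}|\leq2$.

\medskip\noindent\textbf{Step 1: the basic inequality.}
We have $|x_n|\leq|x_1|+\sum_{k<n}\gamma_k=O(n^{1-\alpha})$. Hence there is a constant $b\in(0,2\alpha-1]$, \emph{which does not depend on $p$}, such that
\[
\theta_n:=\frac{c\gamma_n}{1+|x_n|}\geq\frac{2b}{n}.
\]
By the first part of \eqref{eq:g} and the inequality $2\gamma_n|r_n||x_n|\leq\theta_n|x_n|^2+\gamma_n^2|r_n|^2/\theta_n$,
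\begin{align*}
|x_n-\gamma_nD_n|^2
&\leq(1-2\theta_n)|x_n|^2+2\gamma_n|r_n||x_n|+\gamma_n^2\\
&\leq(1-\theta_n)|x_n|^2+\gamma_n^2\Big(1+\frac{n|r_n|^2}{2b}\Big).
\end{align*}
The last parenthesis is bounded in $L^{p/2}$, by the hypothesis on $r_n$. Since $x_{n+1}=(x_n-\gamma_nD_n)-\gamma_n\xi_{n+1}$, Lemma~\ref{lem:smooth} and the triangle inequality in $L^{p/2}$ give
\begin{equation}\label{eq:basic}
\|x_{n+1}\|_p^2\leq\big\|(1-\theta_n)|x_n|^2\big\|_{p/2}+O(\gamma_n^2).
\end{equation}

\medskip\noindent\textbf{Step 2: a slow rate.}
We have $0\leq1-\theta_n\leq1-2b/n$ and $\gamma_n^2=O(n^{-1-b})$, so \eqref{eq:basic} yields
\[
\|x_{n+1}\|_p^2\leq(1-2b/n)\|x_n\|_p^2+O(n^{-1-b}).
\]
By Lemma~\ref{lem:rec} with $s=b$, we get $\|x_n\|_p^2=O(n^{-b})$ for every even $p$.

\medskip\noindent\textbf{Step 3: the sharp rate.}
Fix an even integer $q\geq4/b$. Considering the cases $|x_n|\leq1$ and $|x_n|>1$, we see that
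\[
(1-\theta_n)|x_n|^2\leq(1-c\gamma_n/2)|x_n|^2+|x_n|^q.
\]
By Step 2, the last term has $L^{p/2}$ norm $\|x_n\|_{pq/2}^q=O(n^{-bq/2})=O(\gamma_n^2)$. So \eqref{eq:basic} now yields
\[
\|x_{n+1}\|_p^2\leq(1-c\gamma_n/2)\|x_n\|_p^2+O(\gamma_n^2).
\]
By Lemma~\ref{lem:rec} with $s=\alpha$, we get $\|x_n\|_p^2=O(n^{-\alpha})$ for every even $p$.

\medskip\noindent\textbf{Step 4: averaging.}
Let $\delta_k=g(x_k)-Ax_k$. Then
\[
Ax_k=U_{k+1}-\xi_{k+1}-r_k-\delta_k,\qquad U_{k+1}=(x_k-x_{k+1})/\gamma_k.
\]
Summing by parts, with the convention $1/\gamma_0=0$,
\[
A\sum_{k=1}^nx_k=\sum_{k=1}^n\Big(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\Big)x_k-\frac{x_{n+1}}{\gamma_n}-\sum_{k=1}^n\xi_{k+1}-\sum_{k=1}^nr_k-\sum_{k=1}^n\delta_k .
\]
Each of the five terms on the right is $O(\sqrt n)$ in $L^p$. The first two are $O(n^{\alpha/2})$, by Step~3 and because $1/\gamma_k-1/\gamma_{k-1}=O(k^{\alpha-1})$. The third has norm at most $2\sqrt{(p-1)n}$, by repeated use of Lemma~\ref{lem:smooth}. The fourth is $O(\sqrt n)$ by hypothesis. The fifth is $O(n^{1-\alpha})$, because $\|\delta_k\|_p\leq L\|x_k\|_{2p}^2=O(k^{-\alpha})$.

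Finally, replacing $x$ by $tx$ in \eqref{eq:g} and letting $t\downarrow0$ gives $\scal{Ax,x}\geq c|x|^2$. Thus $|Ax|\geq c|x|$ for all $x$, and $\|\sum_{k\leq n}x_k\|_p=O(\sqrt n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:inv}, Lemma~\ref{lem:median} applies to $Z=X$. The sequence $x_n=m_n-m$ given by \eqref{eq:m} then satisfies the hypotheses of Proposition~\ref{prop:sa}, with steps $\gamma_n^{(m)}$ and $r_n=0$. Therefore $\|\overline m_n-m\|_p=O(n^{-1/2})$ for every $p$.

By Assumption~\ref{ass}, Lemma~\ref{lem:median} also applies to $Z=Y(m)$ in $\CS(H)$, with $g(x)=\Phi(m,\Gamma_m+x)$. Take $x_n=V_n-\Gamma_m$ and $U_{n+1}=u(V_n-Y_{n+1}(\overline m_n))$. Since $X_{n+1}$ is independent of $\CF_n$,
\[
\E[U_{n+1}\mid\CF_n]=\Phi(\overline m_n,V_n)=g(x_n)+r_n,
\qquad r_n=\Phi(\overline m_n,V_n)-\Phi(m,V_n).
\]
Lemma~\ref{lem:center} gives $|r_n|_F\leq12\,C^{1/4}|\overline m_n-m|$, so $\|r_n\|_p=O(n^{-1/2})$ for every $p$. A second application of Proposition~\ref{prop:sa} gives both bounds of the theorem.

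With the steps \eqref{eq:pos}, $U_{n+1}$ is multiplied by a factor in $[0,1]$. This factor differs from $1$ only when $|V_n-Y_{n+1}(\overline m_n)|_F<\gamma_n$. By Assumption~\ref{ass} and Markov's inequality, this event has conditional probability at most $C\gamma_n^2$ given $\CF_n$. So $r_n$ changes by at most $C\gamma_n^2=O(n^{-1/2})$, and Proposition~\ref{prop:sa} still applies. \qed

\section{Concluding remarks}

The second half of the proof uses $\overline m_n$ only through its $\CF_n$-measurability and its rate. The theorem therefore holds for any adapted estimator of the center whose error is $O(n^{-1/2})$ in every $L^p$. In particular, the two algorithms may use different exponents in $(1/2,1)$.

Inequality \eqref{eq:rankone} below also clarifies the hypothesis. Together with the Cauchy--Schwarz inequality, it gives $\E|Y(h)-V|_F^{-2}\leq8\sup_{h'}\E|X-h'|^{-4}$. Assumption~\ref{ass} is thus equivalent to $\sup_h\E|X-h|^{-4}<\infty$. It holds, for example, when the projection of $X$ on some five-dimensional subspace has a bounded density.

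We have not tried to optimize the constants, and we do not address the limit law of $\overline V_n$. That question requires a finer study of $\sum_k r_k$, for which our bound is of the same order as the martingale term.

\appendix

\section{Convexity estimates: proof of Lemma \ref{lem:median}}

For vectors $a,w$ of a Hilbert space, $|w|(u(a)-u(w))=(|w|-|a|)u(a)+(a-w)$. By symmetry, this gives the inequality of \cite{MS58}: if $a$ and $w$ are not both zero,
\begin{equation}\label{eq:u}
|u(a)-u(w)|\leq\frac{2|a-w|}{\max(|a|,|w|)}.
\end{equation}

Let $C_0=\sup_z\E|Z-z|^{-2}$ and $W=z^*-Z$, which is almost surely nonzero. The function $x\mapsto\E[|W+x|-|W|]$ is minimal at $0$. By dominated convergence, its derivative at $0$ in the direction $x$ is $\scal{g(0),x}$. Hence $g(0)=0$ and
\[
g(x)=\E[u(W+x)-u(W)].
\]

\medskip\noindent\textbf{Linearization.}
Let $P_w$ be the orthogonal projector onto $w^\perp$. If $|w|=1$ and $a=w+x$, then
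\[
u(a)-w-P_wx=(1-|a|)(u(a)-w)-\big(|a|-\scal{a,w}\big)w.
\]
The first term has norm at most $2|x|^2$, by \eqref{eq:u}. For the second,
\[
0\leq|a|-\scal{a,w}\leq\tfrac12(|a|^2+1)-\scal{a,w}=\tfrac12|x|^2 .
\]
By homogeneity, for every $w\neq0$,
\[
\Big|u(w+x)-u(w)-\frac{P_wx}{|w|}\Big|\leq\frac{3|x|^2}{|w|^2}.
\]
Taking $w=W$ and expectations gives the second part of \eqref{eq:g}, with $L=3C_0$ and $Ax=\E[P_Wx/|W|]$. The norm of $A$ is at most $\sqrt{C_0}$.

\medskip\noindent\textbf{Lower bound.}
Choose $R\geq1$ with $\PP(|W|>R)\leq1/4$ and an integer $N\geq48C_0R^2$, and put $\varepsilon=R/N$. For $x\neq0$, let
\[
B_x=\{w:\ |w|\leq R,\ \operatorname{dist}(w,\R x)\geq\varepsilon\}.
\]
A point with $|w|\leq R$ that is not in $B_x$ lies within $2\varepsilon$ of one of the $2N+1$ points $j\varepsilon u(x)$, $|j|\leq N$. By Markov's inequality, $W$ falls in any given ball of radius $2\varepsilon$ with probability at most $4C_0\varepsilon^2$. Since $(2N+1)4C_0\varepsilon^2\leq1/4$, we obtain $\PP(W\in B_x)\geq1/2$.

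For any $w$, put $a=w+x$. The quantity
\[
\scal{u(a)-u(w),x}=|a|+|w|-\scal{u(a),w}-\scal{u(w),a}
\]
is non negative. If $w\in B_x$, then $a$ and $w$ are nonzero and form an angle $\varphi$. Computing the area of the parallelogram they span in two ways gives $|a||w|\sin\varphi=|x|\operatorname{dist}(w,\R x)\geq\varepsilon|x|$. Therefore
\[
\scal{u(a)-u(w),x}=(|a|+|w|)(1-\cos\varphi)\geq\frac{|a|\sin^2\varphi}{2}
\geq\frac{\varepsilon^2|x|^2}{2|a||w|^2}\geq\frac{\varepsilon^2|x|^2}{2R^3(1+|x|)}.
\]
Taking $w=W$ and expectations gives the first part of \eqref{eq:g}, with $c=\varepsilon^2/(4R^3)$.

If $z^*+x$ is also a median, then $g(x)=0$ by the argument used for $g(0)$, and so $x=0$. \qed

\section{Dependence on the center: proof of Lemma \ref{lem:center}}

For $y,z\in H$, put $d=y-z$ and $e=y+z$. Then $2(yy^T-zz^T)=de^T+ed^T$, whose squared norm is $2|d|^2|e|^2+2\scal{d,e}^2$. Hence
\begin{equation}\label{eq:square}
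\frac{|y-z||y+z|}{\sqrt2}\leq|yy^T-zz^T|_F\leq|y-z||y+z|.
\end{equation}

Fix $V\in\CS(H)$. The function $y\mapsto|yy^T-V|_F^2=|y|^4-2\scal{Vy,y}+|V|_F^2$ is coercive. It is also weakly sequentially lower semicontinuous, because $V$ is compact. Let $v$ be a minimizer. For all $y$, the triangle inequality gives $|yy^T-vv^T|_F\leq2|yy^T-V|_F$, so that by \eqref{eq:square},
\begin{equation}\label{eq:rankone}
|yy^T-V|_F\geq\frac{|y-v||y+v|}{2\sqrt2}.
\end{equation}
Take $y=X-h$, which almost surely differs from $\pm v$. Using $2|y|\leq|y-v|+|y+v|$ and then \eqref{eq:inv},
\begin{equation}\label{eq:ratio}
\E\bigg[\frac{|X-h|}{|Y(h)-V|_F}\bigg]
\leq\sqrt2\,\E\bigg[\frac1{|X-h-v|}+\frac1{|X-h+v|}\bigg]\leq2\sqrt2\,C^{1/4}.
\end{equation}
This bound depends neither on $h$ nor on $V$.

By \eqref{eq:square}, $|Y(h)-Y(h')|_F\leq|h-h'|\,(|X-h|+|X-h'|)$. So \eqref{eq:u} gives, almost surely,
\[
\big|u(V-Y(h))-u(V-Y(h'))\big|_F
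\leq2|h-h'|\bigg(\frac{|X-h|}{|Y(h)-V|_F}+\frac{|X-h'|}{|Y(h')-V|_F}\bigg).
\]
Taking expectations and using \eqref{eq:ratio} proves the lemma, since $8\sqrt2\leq12$. \qed

\section{Two classical inequalities}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
For $\eta>0$, the function $f(t)=\eta+\E|S+t\xi|^p$ is a positive polynomial, and $f'(0)=p\,\E[|S|^{p-2}\scal{S,\xi}]=0$. By the Cauchy--Schwarz and H\"older inequalities,
\[
f''(t)\leq p(p-1)\,\E\big[|S+t\xi|^{p-2}|\xi|^2\big]\leq p(p-1)f(t)^{1-2/p}\|\xi\|_p^2 .
\]
As $2/p\leq1$, we get $(f^{2/p})''\leq\frac2pf^{2/p-1}f''\leq2(p-1)\|\xi\|_p^2$. Taylor's formula gives $f(1)^{2/p}\leq f(0)^{2/p}+(p-1)\|\xi\|_p^2$, and we let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rec}]
Suppose that the hypotheses hold for $n\geq n_0$, and choose $M\geq2K$ with $v_{n_0}\leq Mn_0^{-s}$. If $n\geq n_0$ and $v_n\leq Mn^{-s}$, then
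\[
v_{n+1}\leq Mn^{-s}(1-a_n/2)\leq Mn^{-s}(1-s/n)\leq M(n+1)^{-s}.\qedhere
\]
\end{proof}

\end{document}
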